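\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ko}[1]{\underline{KO}_{\,#1}}
\newcommand{\ku}[1]{\underline{KU}_{\,#1}}
\newcommand{\kk}[1]{\underline{K}_{\,#1}}
\newcommand{\hko}[1]{H_*\ko{#1}}
\newcommand{\hku}[1]{H_*\ku{#1}}
\newcommand{\zb}{\overline{z}}
\newcommand{\es}[1]{e^{\circ #1}}
\newcommand{\lai}{\lambda^{-1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{R}P}
\newcommand{\CP}{\mathbf{C}P}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{The Hopf Rings for $KO$ and $KU$ from Six Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Morton and Strickland's description of the
mod~2 Hopf rings of real and complex $K$-theory. The cofibre sequence
$\Sigma KO\to KO\to KU$ exhibits the homology of each Bott space as a
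subalgebra or a quotient of one already found. The generators and
relations can then be read off. The bar spectral sequence is not
used, and no extension problems arise.
\end{abstract}

\section*{Contents}

\noindent 1. Introduction\\
2. Hopf Rings\\
3. The Homotopy Elements $[x]$\\
4. Properties of $\hko{0}$\\
5. Machinery\\
6. Properties of $\hku{0}$\\
7. The Calculation of the Hopf Ring for $KU$\\
8. The Calculation of the Hopf Ring for $KO$

\section{Introduction}

This paper simplifies the calculation of the Hopf rings $\hko{*}$ and
$\hku{*}$. Homology has coefficients in $\Z/2$ throughout. The
homology of the individual spaces goes back to the Cartan seminar
\cite{cartan}; see also Dyer and Lashof \cite{dl}. The Hopf rings
were found by Strickland \cite{strick}, and the statement proved here
is that of Morton and Strickland \cite{ms}. Kitchloo and Wilson
\cite[Section 25]{kw} give another description of $\hko{*}$, and
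Pearson \cite{pearson} treats the connective theory by way of
Dieudonn\'e rings and Brown--Gitler spectra.

We start from the same facts as \cite{ms}: Bott periodicity, the
algebras $H_*BO$ and $H_*BU$, and the standard maps between $KO$ and
$KU$. The coefficient rings are
\[
 KO_*=\Z[\eta,\beta,\lambda^{\pm1}]/
   (2\eta,\eta^3,\eta\beta,\beta^2-4\lambda),\qquad
 KU_*=\Z[\nu^{\pm1}],
\]
with $\eta,\beta,\lambda,\nu$ in degrees $1,4,8,2$. Let
$z_k\in H_k\ko{0}$ be the image of the generator of $H_k\RP^\infty$
under the map classifying the canonical line bundle, so that
$z_0=[1]$. Put $\zb_k=z_k*[-1]$ for $k>0$. Let $e\in H_1\ko{1}$ be
the class of the unit $S^1\to\ko{1}$. The same letters denote the
complexifications of these classes.

Write $P$ for a polynomial algebra and $E$ for an exterior algebra.
Unless we say otherwise, $i$ ranges over all integers $\geq0$. The
result for $KO$ is
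\[
\begin{array}{lll}
\hko{0}&=H_*(\Z\times BO)&=P(\zb_i,[-1])\\
\hko{1}&=H_*(U/O)&=P(e\circ z_{2i})\\
\hko{2}&=H_*(Sp/U)&=P(\es{2}\circ z_{4i})\\
\hko{3}&=H_*(Sp)&=E(\es{3}\circ z_{4i})\\
\hko{4}&=H_*(\Z\times BSp)&=P(\zb_{4i}\circ[\beta\lai],[-\beta\lai])\\
\hko{5}&=H_*(U/Sp)&=E(e\circ z_{4i}\circ[\beta\lai])\\
\hko{6}&=H_*(O/U)&=E(\zb_{2i}\circ[\eta^2\lai])\\
\hko{7}&=H_*(O)&=E(\zb_i\circ[\eta\lai])\\
\hko{8}&=H_*(\Z\times BO)&=P(\zb_i\circ[\lai],[-\lai]),
\end{array}
\]
and the result for $KU$ is
\[
\begin{array}{lll}
\hku{0}&=H_*(\Z\times BU)&=P(z_{2i},[-1])\\
\hku{1}&=H_*(U)&=E(e\circ z_{2i})\\
\hku{2}&=H_*(\Z\times BU)&=P(z_{2i}\circ[\nu^{-1}],[-\nu^{-1}]).
\end{array}
\]
The isomorphisms $\circ[\lambda]$ and $\circ[\nu]$ give all the other
spaces. In degree zero the tables are read as follows. The entry
$[-x]$ is the inverse of the generator $[x]$. An exterior generator
written $[x]$, with $2x=0$, means $[x]-1$. The symbol $\zb_0$ means
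$z_0=[1]$, not $z_0*[-1]$; this reading is also needed for the case
$i=0$ of (R9) below.

We prove all nine relations listed in \cite{ms}:
\begin{enumerate}
\renewcommand{\labelenumi}{(R\arabic{enumi})}
\item $z_j\circ z_k=\binom{j+k}{j}z_{j+k}$
\item $e^2=e\circ z_1$
\item $(\es{2})^2=\es{2}\circ z_2$
\item $(\es{3})^2=0$
\item $\es{4}\circ[\lambda]=\zb_4\circ[\beta]$
\item $e\circ[\eta]=\zb_1$
\item $\es{2}\circ[\beta]=\zb_2\circ[\eta^2]$
\item $\zb_1\circ[\beta]=\zb_2\circ[\beta]=0$
\item $\zb_1\circ\zb_{2i+1}=\zb_1^{\,2}\circ\zb_{2i}$.
\end{enumerate}

The proof in \cite{ms} deloops ten times with the bar spectral
sequence. It needs the compatibility of that spectral sequence with
$\circ$-products, and two comparison arguments to exclude
differentials. Its extension problems are solved with the
Verschiebung and Priddy's formula for Dyer--Lashof operations. None
of these is used here. A dimension count settles $U$ and $Sp$, and the
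six remaining spaces come from six fibrations:
\[
\begin{array}{l@{\qquad\qquad}l}
 U/O\to BO\to BU, & Sp/U\to U/O\to U,\\
 Sp/U\to BU\to BSp, & Sp\to U\to U/Sp,\\
 BU\to BO\to SO, & U\to SO\to SO/U.
\end{array}
\]
In the first row the projections are visibly onto in homology, which
determines the fibres. In the other rows the inclusions are visibly
injective, which determines the bases.

The fibrations are classical, and so is the idea of using fibrations
among these spaces to find their homology \cite{cartan,dl}. The maps
between the $K$-theory spectra are studied in \cite{strick}. Wilson
\cite{wilson} takes the homology as known and works out the induced
maps and the spectral sequences of the fibrations. Our contribution is
to argue in the opposite direction. When these six fibrations are
taken in the right order, and their maps are written as $KO$-module
maps, they produce the Hopf ring generators and relations themselves.
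As far as we know, the calculations in \cite{strick} and \cite{kw}
also rest on the bar spectral sequence, but we have made a detailed
comparison only with \cite{ms}.

Finally we fix the maps of spectra. Complexification $m:KO\to KU$ and
conjugation $c:KU\to KU$ are ring maps, and realification $f:KU\to KO$
is a map of $KO$-modules. We use the standard identities
\begin{enumerate}
\item $mf=1+c$, \ $c(\nu)=-\nu$;
\item $m(\eta)=0$, \ $m(\beta)=2\nu^2$, \ $m(\lambda)=\nu^4$;
\item $f(1)=2$, \ $f(\nu)=\eta^2$, \ $f(\nu^2)=\beta$, \ $f(\nu^3)=0$.
\end{enumerate}

\section{Hopf Rings}

Let $K$ be $KO$ or $KU$. Addition and multiplication in $K$ induce
products $*$ and $\circ$ on the coalgebras $H_*\kk{n}$, which make
them a Hopf ring \cite{rw}. Ordinary powers and quotients refer to
$*$, whose unit is $1=[0]$. The unit for $\circ$ is $[1]$. Both
products are coalgebra maps, and if $\psi a=\sum a'\otimes a''$ then
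\[
 a\circ(b*d)=\sum(a'\circ b)*(a''\circ d),\qquad
 1\circ a=\varepsilon(a)1,
\]
and likewise on the other side. It follows that $\circ$-multiplication
by a grouplike element preserves $*$. It also follows that if $x$ is
primitive then so is every $x\circ a$, and that
\begin{equation}\label{eq:bar}
 x\circ\zb_k=x\circ z_k\qquad(x\text{ primitive}).
\end{equation}
Indeed, for $k>0$ the left side is
$(x\circ z_k)*1+(1\circ z_k)*(x\circ[-1])$, and $1\circ z_k=0$.

We write $\equiv$ for congruence modulo $*$-decomposables in the
homology of a connected space. In a connected polynomial or exterior
algebra of finite type over $\Z/2$, the generators may be replaced by
any congruent elements of the same degrees.

\section{The Homotopy Elements $[x]$}

An element $x\in\pi_jK$ is a component of $\kk{-j}$, and so gives a
grouplike class $[x]\in H_0\kk{-j}$. We have $[x]*[y]=[x+y]$ and
$[x]\circ[y]=[xy]$. Multiplication by $x$ is an infinite loop map
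$\kk{n}\to\kk{n-j}$, which induces $\circ[x]$ in homology. For $k>0$
the Hurewicz image of $x\in\pi_k\kk{k-j}$ is $\es{k}\circ[x]$.

The $\circ$-product is commutative, except for a factor $[-1]$ when
both classes lie in spaces of odd index. This factor fixes $e$, since
we work mod~2. It also fixes $[x]$ for $x$ of odd degree, since then
$2x=0$. Thus $e$, $z_k$, $\zb_k$ and $[x]$ all commute under $\circ$.

The map $m_*$ is a map of Hopf rings, and the $KO$-linearity of $f$
gives
\begin{equation}\label{eq:f}
 f_*(m_*(a)\circ[y])=a\circ[f(y)]\qquad(a\in\hko{*},\ y\in KU_*).
\end{equation}

Let $\kk{n}'$ be the component of the basepoint. Then
$H_*\kk{n}=\Z/2[\pi_{-n}K]\otimes H_*\kk{n}'$. The group ring accounts
for exactly the degree zero entries of the tables, so we need only
calculate $H_*\kk{n}'$.

\section{Properties of $\hko{0}=H_*(\Z\times BO)$}

Classically $H_*BO=P(\zb_i:i>0)$, which gives the first line of the
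table. The series
\[
 z(t)=\sum_{k\geq0}z_kt^k,\qquad
 \zb(t)=z(t)*[-1]=1+\sum_{k>0}\zb_kt^k
\]
are grouplike, because $H^*\RP^\infty=\Z/2[w]$. The tensor product of
line bundles sends $w$ to $w\otimes1+1\otimes w$, so
$z(s)\circ z(t)=z(s+t)$. This is (R1). Since $\eta$ generates
$\pi_1BO$, its Hurewicz image is the nonzero element of $H_1BO$. This
is (R6).

\begin{lem}\label{lem:newton}
For $k\geq1$, the classes $p_k=\zb_1\circ z_{k-1}\in H_kBO$ satisfy
\[
 p_k\neq0,\qquad p_{2k}=p_k^2,\qquad p_k\equiv k\,\zb_k.
\]
\end{lem}

\begin{proof}
Applying $\circ\,z(t)$ to $z(s)=\zb(s)*[1]$ gives
\begin{equation}\label{eq:shift}
 \zb(s)\circ z(t)=z(s+t)/z(t)=\zb(s+t)/\zb(t).
\end{equation}
The coefficient of $s$ is $\sum_kp_kt^{k-1}=\zb'(t)/\zb(t)$, where
$\zb'$ is the derivative. This series is congruent to $\zb'(t)$, which
proves the last claim. Now regard the $\zb_k$, $k>0$, as the
elementary symmetric functions of variables $x_j$. Then
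$\zb(t)=\prod_j(1+x_jt)$, whose logarithmic derivative gives Newton's
formula $p_k=\sum_jx_j^k$. The first two claims follow.
\end{proof}

The classes $p_1=\zb_1$ and $p_2=\zb_1^{\,2}$ are primitive, so
(\ref{eq:bar}) and (R1) give (R9):
\[
 \zb_1\circ\zb_{2i+1}=\zb_1\circ z_1\circ z_{2i}
 =p_2\circ z_{2i}=\zb_1^{\,2}\circ\zb_{2i}.
\]

\section{Machinery}

Write $h(X)=\sum_k(\dim H_kX)t^k$, and compare such series term by
term. The spaces $\kk{n}'$ are connected $H$-spaces with finitely
generated homotopy groups, so their homology has finite type.

\subsection{The Fibrations}

The following standard fact is usually credited to Wood; compare
\cite[Section 3]{atiyah}. For completeness we derive it from the
identities in the introduction.

\begin{prop}\label{prop:wood}
Up to the sign of the last map, there is a cofibre sequence
\[
 \Sigma KO\xrightarrow{\ \eta\ }KO\xrightarrow{\ m\ }KU
 \xrightarrow{\ f\nu^{-1}\ }\Sigma^2KO.
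\]
\end{prop}

\begin{proof}
The map $f\nu^{-1}$ sends $1,\nu,\nu^2,\nu^3$ to $0,2,\eta^2,\beta$.
Over $\Z[\lambda^{\pm1}]$, its kernel is therefore spanned by $1$ and
$2\nu^2$, and is the image of $m$. Its image is the annihilator of
$\eta$, and the kernel of $m$ is $\eta KO_*$. So the sequence is exact
on homotopy groups.

Let $C=\Sigma^{-2}\CP^2$ be the cofibre of the stable Hopf map, with
collapse map $\partial:C\to S^2$. The group $\widetilde{KU}^0(\CP^2)$
has basis $x,x^2$, where $1+x$ is a line bundle and $x$ restricts to
$\nu$ on $\CP^1$. The class $\nu^{-1}x:C\to KU$ induces a $KO$-module
map $\phi:KO\wedge C\to KU$ extending $m$. As $\pi_{-2}KO=0$, we have
$f(\nu^{-2}x)=k\partial$ in $KO^2(C)$ for some integer $k$. The
complexification of this class is $\nu^{-2}(x+cx)=\nu^{-2}x^2$, so
$k=\pm1$. Hence $f\nu^{-1}\phi=\pm(1\wedge\partial)$, and $\phi$ is an
equivalence by the five lemma.
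\end{proof}

Taking three consecutive terms, and reindexing with the units $\nu$
and $\lambda$, we obtain fibrations of infinite loop spaces
\begin{gather}
 \ko{n+1}\xrightarrow{\ \eta\ }\ko{n}\xrightarrow{\ m\ }\ku{n},
   \tag{A$_n$}\\
 \ko{n+2}\xrightarrow{\ \nu m\ }\ku{n}
   \xrightarrow{\ f\nu^{-2}\ }\ko{n+4},\tag{B$_n$}\\
 \ku{n}\xrightarrow{\ f\ }\ko{n}
   \xrightarrow{\ \eta\lai\ }\ko{n+7}.\tag{C$_n$}
\end{gather}
We use A$_0$, A$_1$, B$_0$, B$_1$, C$_0$ and C$_{-1}$. In each of
these the first map is injective on $\pi_0$: it is $2:\Z\to\Z$ in
C$_0$, and the other five fibres are connected. So they remain
fibrations on passing to basepoint components, which we always do.

\subsection{Two Counting Lemmas}

Both lemmas are standard. The first is a form of the Leray--Hirsch
theorem.

\begin{lem}\label{lem:fib}
Let $F\xrightarrow{j}X\xrightarrow{g}B$ be a fibration of connected
infinite loop spaces and infinite loop maps, with homology of finite
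type.
\begin{enumerate}
\item[(a)] If $g_*$ is onto, then $j_*$ is injective and
 $h(F)=h(X)/h(B)$.
\item[(b)] If $j_*$ makes $H_*X$ a free $H_*F$-module, then $g_*$
 induces an isomorphism of algebras
 $H_*X/(j_*\widetilde H_*F)\cong H_*B$.
\end{enumerate}
\end{lem}

\begin{proof}
The fibration is principal with connected fibre. Its Serre spectral
sequence therefore has $E^2=H_*B\otimes H_*F$, and is multiplicative
for the Pontryagin product. In case (a) both factors consist of
permanent cycles, so it collapses. In case (b) the map $j_*$ is
injective, so $j^*$ is onto, and the same argument applies in
cohomology. In either case, then, $j_*$ is injective, $g_*$ is onto,
and $h(X)=h(F)h(B)$. In case (b) the quotient maps onto $H_*B$, and by
freeness its Poincar\'e series is $h(X)/h(F)=h(B)$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $X$ be a connected infinite loop space, and let $x_i\in H_*X$ be
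nonzero primitives of distinct odd degrees $d_i$. If
$h(X)\leq\prod_i(1+t^{d_i})$, then $H_*X=E(x_i)$.
\end{lem}

\begin{proof}
The iterated reduced coproduct
$\widetilde H_*X\to(\widetilde H_*X)^{\otimes r}$ kills products of
fewer than $r$ primitives. It sends $x_{i_1}*\cdots*x_{i_r}$ to the
sum of all permutations of $x_{i_1}\otimes\cdots\otimes x_{i_r}$, and
for $i_1<\cdots<i_r$ these sums are linearly independent. So it is
nonzero on any sum of distinct square-free monomials whose longest
term has length $r$.

The square-free monomials are therefore independent, and by the bound
they form a basis. The same observation shows that every primitive is
a linear combination of the $x_i$. As $x_i^2$ is a primitive of even
degree, it is zero.
\end{proof}

We need this lemma for $U$ and $Sp$. We have $U(1)=S^1$ and
$Sp(1)=S^3$. The Wang sequences of $U(n-1)\to U(n)\to S^{2n-1}$ and
$Sp(n-1)\to Sp(n)\to S^{4n-1}$ give, by induction and passage to the
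limit,
\begin{equation}\label{eq:bound}
 h(U)\leq\prod_i(1+t^{2i+1}),\qquad h(Sp)\leq\prod_i(1+t^{4i+3}).
\end{equation}

\section{Properties of $\hku{0}=H_*(\Z\times BU)$}\label{sec:bu}

Complexification $\RP^\infty\to\CP^\infty$ pulls $c_1$ back to $w^2$,
so it is an isomorphism on homology in even degrees and zero in odd
degrees. Thus $z_{2i+1}=0$ in $\hku{0}$, and the classical description
of $H_*BU$ reads $H_*BU=P(\zb_{2i}:i>0)$. Equivalently,
$\hku{0}=P(z_{2i},[-1])$. Since $\nu$ generates $\pi_2BU$, the
Hurewicz theorem gives
\begin{equation}\label{eq:nu}
 \es{2}\circ[\nu]=\zb_2.
\end{equation}

Put $q_k=\zb_2\circ z_{2k-2}\in H_{2k}BU$. In $H_*BU$ we can write
$\zb(t)=y(t^2)$, so the right side of (\ref{eq:shift}) is
$y(s^2+t^2)/y(t^2)$. Taking the coefficient of $s^2$ and putting
$u=t^2$, we find $\sum_kq_ku^{k-1}=y'(u)/y(u)$. As in
Lemma~\ref{lem:newton}, it follows that
\begin{equation}\label{eq:q}
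 q_k\neq0,\qquad q_k\equiv k\,\zb_{2k}.
\end{equation}

\section{The Calculation of the Hopf Ring for $KU$}

\subsection{$\hku{1}=H_*(U)$}

The primitive $e\circ z_{2i}$ is nonzero, because by (\ref{eq:nu}) its
$\circ$-product with $e\circ[\nu]$ is $q_{i+1}$. By
Lemma~\ref{lem:ext} and (\ref{eq:bound}),
$\hku{1}=E(e\circ z_{2i})$.

\subsection{$\hku{2}=H_*(\Z\times BU)$}

The isomorphism $\circ[\nu^{-1}]$ carries $\hku{0}$ to
$\hku{2}=P(z_{2i}\circ[\nu^{-1}],[-\nu^{-1}])$.

\section{The Calculation of the Hopf Ring for $KO$}

We take the spaces in order, except that $\ko{7}$ precedes $\ko{6}$.
Each remaining relation is proved after the space to which it belongs.

\subsection{$\hko{1}=H_*(U/O)$}

The map $m_*:H_*BO\to H_*BU$ is onto by Section~\ref{sec:bu}. Applied
to A$_0$, Lemma~\ref{lem:fib}(a) shows that $\circ[\eta]$ embeds
$\hko{1}$ in $H_*BO$, and that
\[
 h(\ko{1})=h(BO)/h(BU)=\prod_i(1-t^{2i+1})^{-1}.
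\]
By (R6), the embedding sends $e\circ z_k$ to $p_{k+1}$. The classes
$p_{2i+1}\equiv\zb_{2i+1}$ are algebraically independent, hence so are
the $e\circ z_{2i}$. Comparing series gives
$\hko{1}=P(e\circ z_{2i})$.

\subsubsection*{Proofs of Relations for $\hko{1}$}

Under the embedding, the identity $p_{k+1}^2=p_{2k+2}$ says that
\begin{equation}\label{eq:square}
 (e\circ z_k)^2=e\circ z_{2k+1}.
\end{equation}
The case $k=0$ is (R2).

\subsection{$\hko{2}=H_*(Sp/U)$}

The map $m_*:\hko{1}\to\hku{1}=E(e\circ z_{2i})$ is onto. Applied to
A$_1$, Lemma~\ref{lem:fib}(a) shows that $\circ[\eta]$ embeds
$\hko{2}$ in $\hko{1}$, and that
\[
 h(\ko{2})=h(\ko{1})/h(U)=\prod_i(1-t^{4i+2})^{-1}.
\]
By (R6), (\ref{eq:bar}), (R1) and (\ref{eq:square}),
\begin{equation}\label{eq:two}
 (\es{2}\circ z_{2k})\circ[\eta]=e\circ\zb_1\circ z_{2k}
 =e\circ z_{2k+1}=(e\circ z_k)^2.
\end{equation}
So the classes $\es{2}\circ z_{4i}$ map to the squares of the
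polynomial generators, and are algebraically independent. Comparing
series gives $\hko{2}=P(\es{2}\circ z_{4i})$.

\subsubsection*{Proofs of Relations for $\hko{2}$}

By (\ref{eq:two}), the two sides of (R3) embed as $(e^2)^2$ and
$(e\circ z_1)^2$. These are equal by (R2).

\subsection{$\hko{3}=H_*(Sp)$}

Since $\binom{4i+2}{2}$ is odd, (\ref{eq:nu}), (\ref{eq:bar}) and (R1)
give
\begin{equation}\label{eq:three}
 (\nu m)_*(\es{3}\circ z_{4i})=e\circ\zb_2\circ z_{4i}
 =e\circ z_{4i+2}\in\hku{1}.
\end{equation}
The primitives $\es{3}\circ z_{4i}$ are therefore nonzero. By
Lemma~\ref{lem:ext} and (\ref{eq:bound}),
$\hko{3}=E(\es{3}\circ z_{4i})$. In particular (R4) holds.

\subsection{$\hko{4}=H_*(\Z\times BSp)$}

By (\ref{eq:nu}) and (\ref{eq:q}), the first map of B$_0$ sends the
generator $\es{2}\circ z_{4i}$ to $q_{2i+1}\equiv\zb_{4i+2}$. Hence
\[
 H_*BU=P(q_{2i+1})\otimes P(\zb_{4i}:i>0)
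\]
is free over $\hko{2}$. By Lemma~\ref{lem:fib}(b), the second factor
maps isomorphically to $H_*\ko{4}'$. As $f(\nu^{-2})=\beta\lai$,
formula (\ref{eq:f}) gives
\begin{equation}\label{eq:proj}
 (f\nu^{-2})_*(m_*a)=a\circ[\beta\lai].
\end{equation}
Thus $\hko{4}=P(\zb_{4i}\circ[\beta\lai],[-\beta\lai])$.

\subsubsection*{Proofs of Relations for $\hko{4}$}

We now have $H_*\ko{-4}'=P(\zb_{4i}\circ[\beta]:i>0)$. This vanishes
in degrees $1$ and $2$, which gives (R8). The first nonzero homotopy
group of $\ko{-4}'$ is $\pi_4$, generated by $\lambda$. Its Hurewicz
image $\es{4}\circ[\lambda]$ must be the only nonzero class of degree
$4$, namely $\zb_4\circ[\beta]$. This is (R5).

\subsection{$\hko{5}=H_*(U/Sp)$}

By (\ref{eq:three}), the first map of B$_1$ identifies $\hko{3}$ with
the first factor of
\[
 \hku{1}=E(e\circ z_{4i+2})\otimes E(e\circ z_{4i}).
\]
Lemma~\ref{lem:fib}(b) and (\ref{eq:proj}) give
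$\hko{5}=E(e\circ z_{4i}\circ[\beta\lai])$.

\subsection{$\hko{7}=H_*(O)$}

By (\ref{eq:f}), and since $\zb(t)$ is grouplike, the first map of
C$_0$ satisfies
\[
 f_*\zb(t)=\zb(t)\circ[2]=\zb(t)\circ([1]*[1])=\zb(t)^2.
\]
So it sends the generator $\zb_{2i}$ of $H_*BU$ to $\zb_i^{\,2}$, for
$i>0$. Thus $H_*BO$ is free over $H_*BU$, with quotient
$E(\zb_i:i>0)$. The second map of C$_0$ induces $\circ[\eta\lai]$, so
Lemma~\ref{lem:fib}(b) gives $\hko{7}=E(\zb_i\circ[\eta\lai])$.

\subsection{$\hko{6}=H_*(O/U)$}

By periodicity, $\hku{-1}=E(e\circ z_{2i}\circ[\nu])$ and
$H_*\ko{-1}'=E(\zb_i\circ[\eta]:i>0)$. By (\ref{eq:f}), (R6) and
Lemma~\ref{lem:newton}, the first map of C$_{-1}$ satisfies
\[
 f_*(e\circ z_{2i}\circ[\nu])=e\circ z_{2i}\circ[\eta^2]
 =p_{2i+1}\circ[\eta]\equiv\zb_{2i+1}\circ[\eta].
\]
It therefore identifies $\hku{-1}$ with the first factor of
\[
 H_*\ko{-1}'=E(p_{2i+1}\circ[\eta])\otimes E(\zb_{2i}\circ[\eta]:i>0).
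\]
Lemma~\ref{lem:fib}(b) gives $\hko{6}=E(\zb_{2i}\circ[\eta^2\lai])$.

\subsubsection*{Proofs of Relations for $\hko{6}$}

From (\ref{eq:nu}) we have $\es{2}\circ[\nu^2]=\zb_2\circ[\nu]$.
Applying $f_*$ and using (\ref{eq:f}) gives (R7).

\subsection{$\hko{8}=H_*(\Z\times BO)$}

The isomorphism $\circ[\lai]$ carries $\hko{0}$ to
$\hko{8}=P(\zb_i\circ[\lai],[-\lai])$. Both tables and all nine
relations are now proved.

\end{document}
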